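\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\rel}{\overline{\mathcal A}}
\newcommand{\C}{\mathcal C}
\newcommand{\Hd}{\mathcal H^2}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\par\medskip\noindent{\tt Step #1}. #2\par\smallskip}

\begin{document}

\title{On the relaxed area of a planar map jumping along an arc:\\
a short proof of the Plateau upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
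\maketitle

\begin{abstract}
Bellettini, Paolini and Tealdi bounded the relaxed area of an $\R^2$-valued map
jumping along a plane arc by the area of its regular part plus the area of a
least-area disk spanning the graphs of the two traces. Their theorem assumes that
the disk has a semicartesian parametrization, which they obtained through Morse
theory for nondegenerate analytic contours. We give short proofs of both results,
based on the Poisson formula in a strip. The proofs work for all continuous traces
of bounded variation which meet exactly at the endpoints, so that the assumption
on the disk can be dropped.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded open set. The graph of a map
$\bv\in\C^1(\Om;\R^2)$ is a surface in $\R^4$ with area
\begin{equation}\label{eq:A}
\A(\bv,\Om)=\int_\Om\sqrt{1+|\nabla\bv|^2+(\det\nabla\bv)^2}\,dz .
\end{equation}
We use the same symbol for this integral when $\bv$ is a Sobolev map. To a
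discontinuous map $\bu$ one assigns the relaxed area
\[
\rel(\bu,\Om):=\inf\Big\{\liminf_{k\to\infty}\A(\bv_k,\Om):\
\bv_k\in\C^1(\Om;\R^2),\ \bv_k\to\bu\text{ in }L^1(\Om;\R^2)\Big\}.
\]
Acerbi and Dal Maso \cite{AD} showed that $\rel=\A$ on $W^{1,2}(\Om;\R^2)$, and
that in general $\rel(\bu,\cdot)$ is not subadditive.

Bellettini, Paolini and Tealdi \cite{BPT} considered maps $\bu$ jumping along a
simple $\C^2$ arc $J=\alpha([a,b])\subset\Om$. The graphs over $[a,b]$ of the two
traces of $\bu$ form a Jordan curve $\Gamma\subset\R_t\times\R^2$. Let
$\Sigma_{\min}$ be a disk-type solution of Plateau's problem for $\Gamma$, possibly
with self-intersections. Our aim is a short proof of the following estimate.

\begin{Theorem}\label{teo:uno}
If $\bu$ satisfies hypotheses {\rm(H1)--(H3)} of Section \ref{sec:hyp}, there are
maps $\bu_k\in W^{1,2}(\Om;\R^2)$ converging to $\bu$ in $L^1(\Om;\R^2)$ with
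\[
\rel(\bu,\Om)\le\lim_{k\to\infty}\rel(\bu_k,\Om)
=\A(\bu,\Om\setminus J)+\Hd(\Sigma_{\min}).
\]
If $\bu\in W^{1,\infty}(\Om\setminus J;\R^2)$, one can take
$\bu_k\in W^{1,\infty}(\Om;\R^2)$.
\end{Theorem}

This contains Theorem 1.1 of \cite{BPT} in both of its precise forms, Theorems 3.1
and 4.1 there\footnote{Numbers refer to the arXiv version of October 2013.}. Those
theorems require in addition that $\Gamma$ has a convex projection or, respectively,
that $\Sigma_{\min}$ has a suitable \emph{semicartesian} parametrization, that is,
one of the form $X(t,s)=(t,X_2(t,s),X_3(t,s))$. The second result of \cite{BPT}
(Theorems 1.2 and 5.1) provides such a parametrization when $\Gamma$ is analytic and
nondegenerate. We reprove it too, in the following form; see Theorem
\ref{teo:semi} for the full statement.

\begin{Theorem}\label{teo:due}
Every minimal disk spanning a rectifiable Jordan curve which is the union of two
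graphs has a conformal semicartesian parametrization. If the curve is analytic and
nondegenerate, this parametrization is an analytic immersion up to the boundary.
\end{Theorem}

The idea is to parametrize the minimal disk conformally on the strip
$\R\times(-1,1)$, sending the two ends to the points of $\Gamma$ with $t=a$ and
$t=b$. The Poisson formula then expresses each horizontal line of the surface as an
average of translates of the two boundary parametrizations. Averaging preserves the
monotonicity of $t$ and does not increase length. Hence \emph{the disk is swept out
by smooth graphs over $(a,b)$ of uniformly bounded length}. Thanks to the length
bound, a thin collar of the disk can be replaced by two ruled surfaces of small
area. Thus Theorem \ref{teo:uno} needs no information on the disk at its boundary
beyond continuity, and a single construction on a rectangle covers both cases of
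\cite{BPT}. For Theorem \ref{teo:due} we take as $s$ the harmonic conjugate of $t$.

We do not use Morse theory, the theorems excluding interior and boundary branch
points, the non-parametric theory, or the continuity of the least area with respect
to the contour, all of which enter in \cite{BPT}. From the theory of minimal
surfaces we need only the existence of $\Sigma_{\min}$ and, for the last sentence of
Theorem \ref{teo:due}, Lewy's extension theorem.

Several ingredients are known. Opening the crack and inserting a compressed
semicartesian surface is the idea of \cite{BPT}. It is developed further in
\cite{BPT2}, where, for a jump on a segment, a stronger relaxation is expressed
through an infimum over semicartesian surfaces; a direct variational approach to
conformal semicartesian minimizers is begun in \cite{BPT3}. The absence of interior
critical points of $t$ also follows from a classical lemma of Rad\'o (see
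\cite{DHS}), and an argument of that type is used in \cite{BES} to get a
semicartesian structure for a particular contour. Monotonicity along the lines of a
strip is familiar from the theory of conformal maps convex in one direction
\cite{HS}, and the use of a height function and its conjugate as conformal
coordinates is classical. Affine interpolation between curves is a standard tool;
for its use in the strict relaxation see \cite{BCS,Sc}. Our contribution is the way
these ingredients are combined through the length bound.

Section \ref{sec:not} fixes the notation. Section \ref{sec:upper} proves the upper
bound, with the area of the disk counted with multiplicity. Section \ref{sec:semi}
proves Theorem \ref{teo:due} and checks that this area equals
$\Hd(\Sigma_{\min})$. The two classical theorems just mentioned are stated in the
Appendix.

\section{Notation}\label{sec:not}

For a map $\Phi$ from a plane set $E$ to $\R^n$ we put
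\[
\area(\Phi,E):=\int_E\sqrt{|\partial_1\Phi|^2|\partial_2\Phi|^2
-(\partial_1\Phi\cdot\partial_2\Phi)^2}\ \le\ \frac12\int_E|\nabla\Phi|^2 ,
\]
omitting $E$ when it is the whole domain. This quantity is invariant under changes
of parameters, and continuous under $L^2$ convergence of the gradients. Note that
$\A(\bv,E)$ is the area of $z\mapsto(z,\bv(z))$ on $E$. We write $\Var$ for the
total variation of a function of one variable, and $B$ for the open unit disk.

\begin{Definition}[\textbf{Union of two graphs}]\label{def:graphs}
Let $\gamma^\pm:[a,b]\to\R^2$ be continuous and of bounded variation, with
\[
\gamma^-(a)=\gamma^+(a)=:p,\qquad \gamma^-(b)=\gamma^+(b)=:q,\qquad
\gamma^-(t)\ne\gamma^+(t)\ \text{ for }t\in(a,b).
\]
The graphs $\Gamma^\pm$ of $\gamma^\pm$ form a rectifiable Jordan curve
$\Gamma\subset\R^3$, called a \emph{union of two graphs}. We denote its length by
$L$, and call $(a,p)$ and $(b,q)$ its \emph{poles}.
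\end{Definition}

\begin{Definition}[\textbf{Minimal disk}]
A \emph{minimal disk} spanning $\Gamma$ is a map
$Y\in\C(\overline B;\R^3)\cap W^{1,2}(B;\R^3)$ which takes $\partial B$
homeomorphically onto $\Gamma$, and which in $B$ is harmonic and conformal:
$|\partial_1Y|=|\partial_2Y|$ and $\partial_1Y\cdot\partial_2Y=0$.
\end{Definition}

Let $S:=\R\times(-1,1)$, with coordinates $(x,y)$. The conformal map
$\tanh(\pi(x+iy)/4)$ identifies $S$ with $B$, and the compact space
$\overline S:=(\R\times[-1,1])\cup\{\pm\infty\}$ with $\overline B$. We regard a
minimal disk as a map on $\overline S$ and write
\[
Y=(h,W),\qquad h:\overline S\to\R,\quad W:\overline S\to\R^2 .
\]
After a M\"obius transformation of $B$ and possibly a reflection, which change
neither the image nor the area, we may and shall assume that $Y(-\infty)=(a,p)$,
$Y(+\infty)=(b,q)$, and that $Y(\cdot,\pm1)$ runs along $\Gamma^\pm$. Then
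\begin{equation}\label{eq:bdry}
h(\cdot,\pm1)\text{ increases strictly from $a$ to $b$},\qquad
W(x,\pm1)=\gamma^\pm(h(x,\pm1)).
\end{equation}

\section{The upper bound}\label{sec:upper}

\subsection{Hypotheses on $\bu$ and statement}\label{sec:hyp}

We assume the following on $J$ and on $\bu=(u_1,u_2)$.
\begin{itemize}
\item[(H1)] $J=\alpha([a,b])\subset\Om$, where $a<b$ and $\alpha$ is injective, of
class $\C^2$, with $|\dot\alpha|=1$. We denote by $d(z)$ the distance of $z\in\Om$
from the pair of crack tips $\{\alpha(a),\alpha(b)\}$.
\item[(H2)] $\bu\in L^\infty(\Om;\R^2)\cap W^{1,1}(\Om\setminus J;\R^2)$ and
$\A(\bu,\Om\setminus J)<\infty$. Moreover $u_2\in W^{1,2}(\Om\setminus J)$, and
$u_1\in W^{1,2}(\{d>\rho\}\setminus J)$ for all small $\rho>0$.
\end{itemize}
Fix $\delta>0$ so small that $\Lambda(t,s):=\alpha(t)+s\dot\alpha(t)^\perp$ is a
$\C^1$ diffeomorphism of $R:=[a,b]\times[-\delta,\delta]$ onto a subset of $\Om$.
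By the \emph{traces} of a map $\bv$ we mean those of $\bv\circ\Lambda$ on $\{s=0\}$
from the two sides $\{\pm s>0\}$.
\begin{itemize}
\item[(H3)] The traces $\gamma^\pm$ of $\bu$ are as in Definition \ref{def:graphs}.
\end{itemize}

\begin{Remark}
These hypotheses follow from (u1)--(u3) of \cite{BPT}, and also from (u1),
(\~u2), (\~u3). Conditions (u4) and (\~u4) are not needed. As in the proof of
\cite[Theorem 3.1]{BPT}, Lipschitz regularity on the arbitrary open set $\Om$ is
understood as membership in $W^{1,\infty}$.
\end{Remark}

\begin{Theorem}\label{teo:main}
Assume {\rm(H1)--(H3)}, and let $Y$ be any minimal disk spanning $\Gamma$. There are
$\bu_k\in W^{1,2}(\Om;\R^2)$ converging to $\bu$ in $L^1(\Om;\R^2)$ with
\begin{equation}\label{eq:main}
\rel(\bu,\Om)\le\lim_{k\to\infty}\A(\bu_k,\Om)=\A(\bu,\Om\setminus J)+\area(Y).
\end{equation}
If $\bu\in W^{1,\infty}(\Om\setminus J;\R^2)$, then $\bu_k\in W^{1,\infty}(\Om;\R^2)$.
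\end{Theorem}

Theorem \ref{teo:uno} is the case in which $Y$ has least area. Indeed
$\rel(\bu_k,\Om)=\A(\bu_k,\Om)$ by \cite{AD}, and $\area(Y)=\Hd(\Sigma_{\min})$ by
Theorem \ref{teo:semi}(iii).

\subsection{A monotonicity result}

\begin{Lemma}\label{lem:key}
A minimal disk $Y=(h,W)$ spanning a union of two graphs satisfies
\[
h_x>0\ \text{ in }S,\qquad \int_\R|W_x(x,y)|\,dx\le L\ \text{ for }|y|<1 .
\]
In particular $H(x,y):=(h(x,y),y)$ is a smooth diffeomorphism of $S$ onto
$(a,b)\times(-1,1)$.
\end{Lemma}

\begin{proof}
The Poisson formula for the strip reads
$Y(\cdot,y)=P_y*Y(\cdot,1)+P_{-y}*Y(\cdot,-1)$, where
\[
P_y(x)=\frac{\cos(\pi y/2)}{4\,(\cosh(\pi x/2)-\sin(\pi y/2))}>0,
\qquad \int_\R P_y\,dx=\frac{1+y}2 .
\]
The derivatives $\nu^\pm$ of $Y(\cdot,\pm1)$ are $\R^3$-valued measures whose total
variations add up to $L$. By \eqref{eq:bdry} their first components are nonnegative
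and nonzero. Both inequalities therefore follow from
\begin{equation}\label{eq:poisson}
Y_x(\cdot,y)=P_y*\nu^++P_{-y}*\nu^- .
\end{equation}
The last assertion holds because $h(-\infty)=a$ and $h(+\infty)=b$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}

The first two steps regularize $\bu$, the third adapts the disk to the new traces,
and the fourth inserts it in the crack.

\step{1}{Making the map constant near the crack tips.}

For small $\rho\in(0,\delta)$ let $\eta_\rho:=\min\{1,(d/\rho-1)_+\}$, which is $0$
on $\{d\le\rho\}$ and $1$ on $\{d\ge2\rho\}$. The set $E:=\{d<4\rho\}$ consists of
two disjoint disks. Let $c=(c_1,c_2)$ equal $p$ on the disk around $\alpha(a)$, and
$q$ on the other. Define $\bv:=\bu$ outside $E$, and in $E$
\[
v_1:=c_1+\eta_{2\rho}(u_1-c_1),\qquad v_2:=c_2+\eta_{\rho}(u_2-c_2).
\]
Then $\bv\in W^{1,2}(\Om\setminus J;\R^2)$ and $\bv=c$ on $\{d\le\rho\}$. Since
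$\nabla v_1=0$ where $d<2\rho$, and $v_2=u_2$ where $d>2\rho$, we have
\[
|\nabla\bv|\le|\nabla\bu|+\frac C\rho,\qquad
|\det\nabla\bv|\le|\det\nabla\bu|+\frac C\rho|\nabla u_2|
\qquad\text{a.e. in }E,
\]
with $C$ independent of $\rho$. By the Cauchy--Schwarz inequality,
\[
\A(\bv,E\setminus J)\le C\big(\A(\bu,E\setminus J)+\rho
+\|\nabla u_2\|_{L^2(E\setminus J)}\big)\to0\qquad\text{as }\rho\to0 .
\]
Hence $\A(\bv,\Om\setminus J)\to\A(\bu,\Om\setminus J)$, and clearly $\bv\to\bu$ in
$L^1$. The function $\eta_\rho\circ\alpha$ is $\rho^{-1}$-Lipschitz and equals $1$
except within distance $C\rho$ of $a$ and $b$, so its variation is bounded
independently of $\rho$. Thus the traces of $\bv$ converge uniformly to
$\gamma^\pm$, with equibounded variations.

\step{2}{Smoothing the traces.}

Fix $\rho$ and let $\bw:=\bv\circ\Lambda$. For $|s|\le\rho/2$ we have $\bw=p$ if
$t\le a+\rho/2$, and $\bw=q$ if $t\ge b-\rho/2$; we extend $\bw$ by these constants
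to $t\notin[a,b]$. Let $\bw^\mu$ be its mollification in the variable $t$ alone, with
radius $\mu<\rho/4$. Replace $\bw$ in $R$ by
\[
\bw+\chi(s)(\bw^\mu-\bw),\qquad \chi(s):=(1-2|s|/\rho)_+ .
\]
This changes nothing near $\partial R$. The new traces are the mollifications of
the old ones, so they are smooth and have no larger variation. As $\mu\to0$ they
converge uniformly to the old traces, and the new map converges to $\bv$ in
$W^{1,2}(\Om\setminus J;\R^2)$, hence also in area.

Choosing $\rho_k\to0$, and then $\mu_k$ small, we get bounded maps
$\bv_k\in W^{1,2}(\Om\setminus J;\R^2)$, equal to $p$ near $\alpha(a)$ and to $q$
near $\alpha(b)$, with Lipschitz traces $f_k^\pm$, such that
\begin{gather}
\bv_k\to\bu\ \text{ in }L^1,\qquad
\A(\bv_k,\Om\setminus J)\to\A(\bu,\Om\setminus J),\label{eq:vk}\\
f_k^\pm\to\gamma^\pm\ \text{ uniformly},\qquad \sup_k\Var f_k^\pm<\infty .
\label{eq:fk}
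\end{gather}

\step{3}{There are Lipschitz maps $Z_k:Q:=[a,b]\times[-1,1]\to\R^2$ such that}
\begin{equation}\label{eq:Zk}
Z_k(\cdot,\pm1)=f_k^\pm,\quad Z_k(a,\cdot)=p,\quad Z_k(b,\cdot)=q,\quad
\area\big((t,Z_k),Q\big)\to\area(Y).
\end{equation}

Let $W_\infty$ equal $p$ for $x<0$ and $q$ for $x\ge0$, and set on $S$
\[
W_k:=\theta_kW+(1-\theta_k)W_\infty,\qquad \theta_k(x):=\min\{1,(k+1-|x|)_+\}.
\]
By the continuity of $W$ at $\pm\infty$, we have
$\omega_k:=\sup_{|x|\ge k}|W-W_\infty|\to0$. Therefore
\begin{equation}\label{eq:Wk}
\|\nabla W_k-\nabla W\|_{L^2(S)}\le\|\nabla W\|_{L^2(S\cap\{|x|>k\})}+2\omega_k\to0 .
\end{equation}
Take $0<r_k\uparrow1$, and define $Z_k:=W_k\circ H^{-1}$ for $|y|\le r_k$. This map
equals $p$ to the left, and $q$ to the right, of the compact set
$H([-k-1,k+1]\times[-r_k,r_k])\subset{\rm int}\,Q$. So it is Lipschitz on
$[a,b]\times[-r_k,r_k]$. The area of $(t,Z_k)$ on this rectangle is that of
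$(h,W_k)$ on $\R\times[-r_k,r_k]$, which tends to $\area(Y)$ by \eqref{eq:Wk}.

The curves $g_k^\pm:=Z_k(\cdot,\pm r_k)$ satisfy $\Var g_k^\pm\le L+2\omega_k$ by
Lemma \ref{lem:key}. Moreover
\[
\|g_k^\pm-\gamma^\pm\|_\infty\le\omega_k
+\sup_{x\in\R}|W-\gamma^\pm\circ h|(x,\pm r_k)\to0,
\]
because $W-\gamma^\pm\circ h$ is continuous on the compact space $\overline S$ and
vanishes on the line $y=\pm1$ and at both ends. For $r_k\le\pm y\le1$ we define
$Z_k$ by interpolating affinely in $y$ between $g_k^\pm$ and $f_k^\pm$. The ruled
surface so added has area at most
\[
\|f_k^\pm-g_k^\pm\|_\infty\,\big(b-a+\Var f_k^\pm+\Var g_k^\pm\big),
\]
which tends to $0$ by \eqref{eq:fk}. This proves \eqref{eq:Zk}.

\step{4}{Insertion in the crack.}

Fix $k$. For small $\eps>0$ let $R_\eps:=[a,b]\times[-\eps,\eps]$. Put
$\bu_{k,\eps}:=\bv_k$ outside $\Lambda(R_{2\eps})$, and
\[
\bu_{k,\eps}(\Lambda(t,s)):=
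\begin{cases}
Z_k(t,s/\eps)&\text{if }|s|\le\eps,\\
\bv_k(\Lambda(t,2s\mp2\eps))&\text{if }\eps<\pm s\le2\eps .
\end{cases}
\]
The traces of the pieces agree on $s=\pm\eps$ and on $s=\pm2\eps$. They also agree on
the two short sides of $R_{2\eps}$, where all of them equal $p$ or $q$ once $\eps$
is small. Hence $\bu_{k,\eps}\in W^{1,2}(\Om;\R^2)$, and $\bu_{k,\eps}\to\bv_k$ in
$L^1$ as $\eps\to0$. In the two outer layers,
\[
\A\big(\bu_{k,\eps},\Lambda(R_{2\eps}\setminus R_\eps)\big)
\le C\int_{\Lambda(R_{2\eps})\setminus J}(1+|\nabla\bv_k|^2)\,dz\to0 .
\]
The graph over $\Lambda(R_\eps)$ is parametrized on $Q$ by
$(t,y)\mapsto(\Lambda(t,\eps y),Z_k(t,y))$. As $\eps\to0$, the partial derivatives of
this map converge in $L^\infty$ to $(\dot\alpha,\partial_tZ_k)$ and
$(0,\partial_yZ_k)$. Since $|\dot\alpha|=1$, these two vectors have the same lengths
and scalar product as the partial derivatives of $(t,Z_k)$. Consequently
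\[
\lim_{\eps\to0}\A(\bu_{k,\eps},\Om)=\A(\bv_k,\Om\setminus J)+\area\big((t,Z_k),Q\big).
\]
By \eqref{eq:vk} and \eqref{eq:Zk}, if $\eps_k$ is small enough the maps
$\bu_k:=\bu_{k,\eps_k}$ converge to $\bu$ in $L^1$ and satisfy the equality in
\eqref{eq:main}. The inequality follows because smooth maps are dense in
$W^{1,2}(\Om;\R^2)$, where $\A(\cdot,\Om)$ is continuous. Finally, if $\nabla\bu$ is
bounded, then so are $\nabla\bv_k$ and $\nabla\bu_k$ for each $k$. \qed

\section{Existence of semicartesian parametrizations}\label{sec:semi}

The nondegeneracy condition of \cite{BPT} can be stated as follows.

\begin{Definition}[\textbf{Condition (A)}]
A union of two graphs satisfies \emph{condition} (A) if it has an injective analytic
parametrization $g=(g_1,g_2,g_3):\R/2\pi\mathbb Z\to\R^3$ such that $g'$ never
vanishes, $g_1'$ vanishes only at the poles, and $g_1''\neq0$ at the poles.
\end{Definition}

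\begin{Theorem}\label{teo:semi}
Let $Y$ be a minimal disk spanning a union of two graphs $\Gamma$. There are
$\sigma^\pm\in\C([a,b])$, with $\sigma^\pm(a)=0$, $\sigma^-(b)=\sigma^+(b)$ and
$\sigma^-<\sigma^+$ in $(a,b)$, and a homeomorphism $F$ of $\overline B$ onto
\[
D:=\{(t,s):\ a\le t\le b,\ \sigma^-(t)\le s\le\sigma^+(t)\},
\]
holomorphic in $B$, with the following properties.
\begin{itemize}
\item[(i)] $X:=Y\circ F^{-1}$ is continuous on $D$, and is harmonic, conformal and
of class $W^{1,2}$ in ${\rm int}\,D$. It satisfies $X_1(t,s)=t$ and
$X(t,\sigma^\pm(t))=(t,\gamma^\pm(t))$. In particular $|X_s|=|X_t|\ge1$, so there
are no interior branch points.
\item[(ii)] $|\sigma^\pm(t_2)-\sigma^\pm(t_1)|\le\Var(\gamma^\pm;[t_1,t_2])$ for
$t_1<t_2$. Thus on any interval the Lipschitz constant of $\sigma^\pm$ is at most
that of $\gamma^\pm$.
\item[(iii)] $\Hd(Y(\overline B))=\area(Y)$.
\item[(iv)] Under condition {\rm(A)}, $\partial D$ is a regular analytic curve and
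$X$ extends to an analytic immersion of a neighbourhood of $D$. Near $(a,0)$ the
curve $\partial D$ has the form $t=a+\alpha_2s^2+o(s^2)$ with $\alpha_2>0$, and
similarly near $(b,\sigma^\pm(b))$.
\end{itemize}
\end{Theorem}

\subsection{The parametrization: proof of (i) and (ii)}

We work on $S$. Let $h^*$ be a harmonic conjugate of $h$, so that $h^*_x=-h_y$ and
$h^*_y=h_x>0$, and set $F:=(h,h^*)$.

\step{1}{$h^*$ extends continuously to $\overline S$.}

The vectors $Y_x,Y_y$ are orthogonal and have the same nonzero length. Bessel's
inequality for the vector $(1,0,0)$ gives $h_x^2+h_y^2\le|Y_x|^2$, that is,
\begin{equation}\label{eq:bessel}
|h^*_x|=|h_y|\le|W_x| .
\end{equation}
Put $V(x,\pm1):=\Var(\gamma^\pm;[a,h(x,\pm1)])$, and
$V(\cdot,y):=P_y*V(\cdot,1)+P_{-y}*V(\cdot,-1)$ for $|y|<1$. By \eqref{eq:poisson}
we have $|W_x|\le V_x$, whence
\begin{equation}\label{eq:V}
|h^*(x_2,y)-h^*(x_1,y)|\le V(x_2,y)-V(x_1,y),\qquad x_1<x_2,\quad|y|<1 .
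\end{equation}
The functions $V(\cdot,\pm1)$ are continuous on $[-\infty,+\infty]$, so their
Poisson integral $y\mapsto V(\cdot,y)$ is continuous from $[-1,1]$ to
$\C([-\infty,+\infty])$. By \eqref{eq:V}, the functions $h^*(\cdot,y)$ therefore
form an equicontinuous family on $[-\infty,+\infty]$. Their values at $\pm\infty$ do
not depend on $y$, since for $y_1<y_2$
\[
\int_\R|h^*(x,y_2)-h^*(x,y_1)|\,dx=\int_{y_1}^{y_2}\!\!\int_\R h_x\,dx\,dy
=(b-a)(y_2-y_1)<\infty .
\]
Normalize $h^*(-\infty)=0$; then $|h^*|\le L$ by \eqref{eq:V}. Being bounded,
equicontinuous and monotone in $y$, the functions $h^*(\cdot,y)$ converge uniformly
as $y\to\pm1$. This gives the extension, and \eqref{eq:V} holds for $y=\pm1$ as
well.

\step{2}{$F$ is a homeomorphism onto $D$.}

Using \eqref{eq:bdry}, define $\sigma^\pm\in\C([a,b])$ by
$\sigma^\pm(h(x,\pm1)):=h^*(x,\pm1)$. Then $\sigma^\pm(a)=0$ and
$\sigma^\pm(b)=h^*(+\infty)$, and (ii) is \eqref{eq:V} with $y=\pm1$.

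The level sets $\{h=a\}$ and $\{h=b\}$ are the two ends of $\overline S$. For
$a<t<b$, the compact set $\{h=t\}$ meets each horizontal line exactly once. So it is
the graph of a continuous function $x(y)$, $y\in[-1,1]$, and for $|y|<1$
\[
x'=-\frac{h_y}{h_x},\qquad
\frac{d}{dy}\,h^*(x(y),y)=\frac{h_x^2+h_y^2}{h_x}>0 .
\]
Hence $\sigma^-(t)<\sigma^+(t)$, and $F$ maps $\{h=t\}$ bijectively onto
$\{t\}\times[\sigma^-(t),\sigma^+(t)]$. Thus $F$ is a continuous bijection of
$\overline S$ onto $D$, hence a homeomorphism, and it maps $S$ biholomorphically
onto ${\rm int}\,D$. Since $F$ and $Y$ have the same first component, (i) follows by
conformal invariance. \qed

\subsection{Multiplicity one: proof of (iii)}

As $\Hd(\Gamma)=0$, by the area formula it suffices to show that $\Hd$-almost every
point has at most one preimage under $X$ in ${\rm int}\,D$. Suppose not. Then there
are two disjoint small disks, embedded by $X$, whose images meet in a set of positive
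area. These images are analytic surfaces, so they share an open piece. Thus
$X=X\circ T$ on some disk, where $T\ne{\rm id}$ is a local diffeomorphism preserving
angles and the coordinate $t$. Such a map is either $T(t,s)=(t,c-s)$ or
$T(t,s)=(t,s+c)$, for a constant $c$.

In the first case fix $t$. By analyticity, $X(t,s)=X(t,c-s)$ on the whole open
interval of those $s$ for which both points lie in ${\rm int}\,D$. This interval is
symmetric about $c/2$, so $X_s(t,c/2)=0$, contrary to (i).

In the second case we may assume $c>0$, exchanging the two disks if necessary. The
identity $X(t,s)=X(t,s+c)$ extends by analyticity to the connected set
$\{t_0<t<t_1,\ \sigma^-(t)<s<\sigma^+(t)-c\}$, where $(t_0,t_1)$ is a component of
$\{\sigma^+-\sigma^->c\}$. Since $\sigma^+(t_0)-\sigma^-(t_0)=c$, we have
$a<t_0<b$. Letting $t\downarrow t_0$ gives $\gamma^-(t_0)=\gamma^+(t_0)$, contrary to
Definition \ref{def:graphs}. \qed

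\subsection{The analytic case: proof of (iv)}

By Theorem \ref{teo:lewy}, $Y$ extends harmonically, and so $F$ extends
holomorphically, to an open disk containing $\overline B$. We claim that $F'\ne0$,
that is $\nabla h\ne0$, on $\partial B$. At the preimages of the poles $h$ attains
its minimum and its maximum over $\overline B$, and the claim is Hopf's boundary
point lemma.

At any other boundary point, say $(x_0,1)$, we may use the coordinates of the strip.
By (A), $\gamma^+$ is smooth in $(a,b)$. So \eqref{eq:bessel} and \eqref{eq:bdry}
give
\[
|h_y(x,1)|\le|W_x(x,1)|\le C\,h_x(x,1)\qquad\text{for $x$ near $x_0$}.
\]
Suppose that $h_x(x_0,1)=0$. The smooth nonnegative function $h_x(\cdot,1)$ is then
$O(|x-x_0|^2)$. Hence so is $h_y(\cdot,1)$, and $h_{xy}(x_0,1)=0$. This contradicts
Hopf's lemma for $h_x$, which is positive and harmonic in $S$. The claim is proved.

Since $F$ is injective on $\overline B$ and $F'\neq0$ there, $F$ is biholomorphic on
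a neighbourhood of $\overline B$. Therefore $\partial D$ is a regular analytic curve
and $X$ is analytic near $D$. The conformality relations and the bound
$|X_s|=|X_t|\ge1$ hold on $\partial D$ by continuity, so $X$ is an immersion near
$D$.

Finally, $t$ is minimal on $\partial D$ at $(a,0)$, so near this point $\partial D$
is an analytic graph $t=\tau(s)$ with $\tau'(0)=0$. Write
$X(\tau(s),s)=g(\theta(s))$. Here $\theta$ is analytic, and $\theta'(0)\ne0$ because
$X$ is an immersion. The first component of this identity is $\tau=g_1\circ\theta$,
and thus
\[
2\alpha_2=\tau''(0)=g_1''(\theta(0))\,\theta'(0)^2>0 .
\]
The other pole is treated in the same way. \qed

\section{Appendix: two classical results on Plateau's problem}

\begin{Theorem}[\textbf{Douglas, Rad\'o}]
Every rectifiable Jordan curve $\Gamma\subset\R^3$ is spanned by a minimal disk $Y$
which has least area among all maps in $W^{1,2}(B;\R^3)$ whose trace is a continuous,
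weakly monotone parametrization of $\Gamma$.
\end{Theorem}

See \cite[Chapter 4]{DHS}. By $\Sigma_{\min}$ we mean the image of any such $Y$.

\begin{Theorem}[\textbf{Lewy}]\label{teo:lewy}
A minimal disk spanning a regular analytic Jordan curve extends to a harmonic map on
a neighbourhood of $\overline B$.
\end{Theorem}

See \cite{Le} and \cite[Section 2.3]{DHT}. This result is used only for Theorem
\ref{teo:semi}(iv).

\begin{thebibliography}{99}

\bibitem{AD} E. Acerbi, G. Dal Maso, New lower semicontinuity results for polyconvex
integrals, \emph{Calc. Var. Partial Differential Equations} 2 (1994), 329--371.

\bibitem{BCS} G. Bellettini, S. Carano, R. Scala, Relaxed area of graphs of piecewise
Lipschitz maps in the strict $BV$-convergence, arXiv:2305.11299.

\bibitem{BES} G. Bellettini, A. Elshorbagy, R. Scala, The $L^1$-relaxed area of the
graph of the vortex map, arXiv:2107.07236.

\bibitem{BPT} G. Bellettini, M. Paolini, L. Tealdi, On the area of the graph of a
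piecewise smooth map from the plane to the plane with a curve discontinuity,
\emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 29--63; arXiv:1310.2443.

\bibitem{BPT2} G. Bellettini, M. Paolini, L. Tealdi, Semicartesian surfaces and the
relaxed area of maps from the plane to the plane with a line discontinuity,
\emph{Ann. Mat. Pura Appl.} 195 (2016), 2131--2170.

\bibitem{BPT3} G. Bellettini, M. Paolini, L. Tealdi, Results on the minimization of
the Dirichlet functional among semicartesian parametrizations, SISSA preprint, 2015.

\bibitem{DHS} U. Dierkes, S. Hildebrandt, F. Sauvigny, \emph{Minimal Surfaces},
Springer, 2010.

\bibitem{DHT} U. Dierkes, S. Hildebrandt, A. J. Tromba, \emph{Regularity of Minimal
Surfaces}, Springer, 2010.

\bibitem{HS} W. Hengartner, G. Schober, On schlicht mappings to domains convex in one
direction, \emph{Comment. Math. Helv.} 45 (1970), 303--314.

\bibitem{Le} H. Lewy, On the boundary behavior of minimal surfaces,
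\emph{Proc. Nat. Acad. Sci. U.S.A.} 37 (1951), 103--110.

\bibitem{Sc} R. Scala, On the relaxation of polyconvex functionals with linear growth
under strict convergence in $BV$, arXiv:2508.11041.

\end{thebibliography}

\end{document}
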